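\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}
\def\T{\mathbb T}
\def\ex{\mathrm E}
\def\osc{\operatorname{osc}}

\title{The genus of a random petal knot has a non-Gaussian limit law.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{center}\small
Mathematics Subject Classifications: 57K10, 57M15, 60C05, 60F05, 60F17\\
Keywords: random knots, petal diagrams, chord diagrams, genus, limit distribution
\end{center}

\begin{abstract}
Let $G_N$ be the Seifert genus of the knot given by a petal diagram with $N$ petals whose heights are ordered uniformly at random. This is the Petaluma model of Even-Zohar, Hass, Linial and Nowik. We prove that $G_N/N^{3/2}$ converges in distribution, with all moments. The limit is a seminorm of an explicit Gaussian field, defined by counting cycles in unions of matchings. In particular $\ex[G_N]\sim\kappa N^{3/2}$ with $0.078<\kappa<0.116$, and the standard deviation has the same order as the mean.
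\end{abstract}

\section{Introduction and main result}

Every knot in $S^3$ bounds an orientable surface, and the least genus of such a surface is the genus of the knot. Every knot can also be encoded by one permutation. Take $N=2n+1$ equally spaced points on a circle, and the closed star polygon formed by their $N$ longest diagonals. Lift the $k$-th side of the star to a height $y_k$, and join consecutive sides by vertical segments. The resulting knot depends only on the order of the heights. This is the star form \cite{EHLN1} of the petal diagrams of Adams et al.\ \cite{A}, who showed that all knots arise in this way.

We study the genus $G_N$ of this knot when $y_0,\dots,y_{N-1}$ are independent and uniform on $[0,1]$. This is the {\it Petaluma model\/} of \cite{EHLN1}. For instance $G_3=0$, while five petals give a trefoil, of genus $1$, with probability $1/12$ \cite{EHLN2}.

Our starting point is the corresponding question for surfaces. Linial and Nowik \cite{LN} found the expected genus of the surface glued from a random chord diagram, and Chmutov and Pittel \cite{CP} proved that this genus is asymptotically normal. Both results rest on the Harer--Zagier formula \cite{HZ}, which counts the faces of a {\it given\/} surface. The genus of a knot is a minimum over {\it all\/} spanning surfaces, and no such formula is available. It is known to be asymptotically normal for 2-bridge knots \cite{CD}, where it can be read off an alternating diagram. In the Petaluma model, Even-Zohar, Hass, Linial and Nowik studied the limiting moments of finite type invariants \cite{EHLN1}, and proved that the probability of each knot type tends to zero \cite{EHLN2}; see \cite{EZ} for a survey. Their methods use formulas that sum over the crossings of a diagram.

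We determine the limit law of $G_N$. Let $B$ be the continuous centered Gaussian field on $[0,1]^2$ with
\begin{equation}\label{cov}
\ex\bigl[B(t,y)B(t',y')\bigr]=\bigl(1-2|t-t'|\bigr)\bigl(\min(y,y')-yy'\bigr),
\end{equation}
so that each $B(t,\cdot)$ is a Brownian bridge. We prove (Theorem \ref{main}) that
\begin{equation}\label{limit}
\frac{G_N}{N^{3/2}}\ \Longrightarrow\ \Gamma:=\frac14\int_0^1\|B(t,\cdot)\|\,dt .
\end{equation}
Here $\|\cdot\|$ is a deterministic seminorm on functions on the circle, defined in Section~2. Match the upward jumps of a function $f$ with its downward jumps, and let random chords arrive one by one. We pay for each transposition in the matching, and for each matched pair that a chord separates. Then $\|f\|$ is the least long-run cost per chord. Thus the genus of a random knot is again governed by cycles in chord diagrams, but it is neither concentrated nor Gaussian.

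The exponent $3/2$ arises because the diagram has winding numbers of order $\sqrt N$, so each of its $N$ strands meets about $\sqrt N$ sheets of a spanning surface. The upper bound in \eqref{limit} is a construction. The difficulty is to show that no other surface does better, even by a constant factor. We cut a minimal surface in two along a curve of controlled size. We then shorten this curve by averaging over about $\ln N$ flat metrics on a torus, until it is too coarse to exploit the local fluctuations of the diagram.

Several ideas are borrowed. Describing a surface by matchings in the pages of an open book goes back to Birman and Menasco \cite{BM}, Cromwell \cite{Cr} and Dynnikov \cite{Dy}. Our cost is a relative version of stable commutator length \cite{Ca}. The index count of Section 4 is in the tradition of small cancellation theory \cite{LS}. The family of metrics in Section 5 was suggested by Gu\'eritaud's treatment of veering triangulations \cite{Gu}.

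We have no closed form for the mean $\kappa$ of $\Gamma$, and we do not prove a local limit theorem. We expect a law like \eqref{limit} for random grid diagrams, but our proof uses the fact that all sides of the star are long.

\section{A matching formula}

Write $\T=\mathbb R/\mathbb Z$. The letter $C$ denotes absolute constants, ``whp'' means with probability tending to $1$, and $o_p(1)$ denotes a term that tends to $0$ in probability.

Let $\mathbf c=(c_1,\dots,c_r)$ be chords $c_j=\{a_j,b_j\}$ of $\T$ with distinct ends. Let $P$ and $Q$ be two sets of $\nu$ labelled points each, placed on $\T$ away from these ends. Their {\it potential\/} is the integer-valued step function $f$, defined up to a constant, that jumps by $+1$ at the points of $P$ and by $-1$ at those of $Q$. Two bijections $\mu,\mu':P\to Q$ split $P\cup Q$ into alternating cycles. A cycle is {\it balanced\/} for a chord if it has as many points of $P$ as of $Q$ on each side of the chord. Define
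\begin{equation}\label{F}
F(f;\mathbf c)=\min_{\mu_0,\dots,\mu_r}\sum_{j=1}^r\Bigl(\nu-\#\{\text{cycles of }\mu_{j-1}\cup\mu_j\text{ balanced for }c_j\}\Bigr).
\end{equation}

This minimum depends only on the values of $f$ at the $2r$ ends. Indeed, suppose that no chord separates $p\in P$ from $q\in Q$. Delete both points, and in each $\mu_j$ match their former partners with each other. If $p$ and $q$ were on one cycle, only that cycle is affected. If they were on two cycles, these merge into one, which is balanced when both were. So each term loses at most one balanced cycle while $\nu$ drops by one, and the cost does not rise. Conversely, such a pair can be added and matched to itself at no cost.

Taking unions of configurations shows that $F$ is subadditive in $f$. It is also even, and invariant under adding constants. Moreover
\begin{equation}\label{Fb}
\sum_j|f(a_j)-f(b_j)|\le F(f;\mathbf c)\le\sum_j\bigl(|f(a_j)|+|f(b_j)|\bigr).
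\end{equation}
On the left, an unbalanced cycle with $k$ points of $P$ costs $k$, and accounts for at most $k$ of $|f(a_j)-f(b_j)|$. On the right, surround each end $a$ by $|f(a)|$ nested pairs, and keep them matched.

Hence $\bar F(f;\mathbf c):=\lim_k F(kf;\mathbf c)/k$ extends to a seminorm on $\mathbb R^{2r}$ that satisfies \eqref{Fb}. Since $F$ is subadditive and Lipschitz, approximation by finitely many rational directions gives, for fixed $r$,
\begin{equation}\label{stab}
\bar F\le F\le\bar F+o(\max|f|),\qquad \max|f|\to\infty .
\end{equation}
Now let the $2r$ ends be independent and uniform, and for a bounded measurable $f$ put $\|f\|_{(r)}=r^{-1}\ex\,\bar F(f;\mathbf c)$. By \eqref{F} the sequence $r\|f\|_{(r)}$ is superadditive. So the seminorm
\begin{equation}\label{norm}
\|f\|:=\lim_{r\to\infty}\|f\|_{(r)}=\sup_r\|f\|_{(r)}
\end{equation}
exists, and \eqref{Fb} gives
\begin{equation}\label{nb}
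\iint|f(y)-f(y')|\,dy\,dy'=\|f\|_{(1)}\le\|f\|_{(r)}\le\|f\|\le2\min_{a\in\mathbb R}\int|f-a| .
\end{equation}

We will need a uniform law of large numbers. Group $h$ independent uniform chords into consecutive {\it blocks\/} of $r$, ignoring the remainder. Their {\it discrepancy\/} is the supremum, over all $\varphi:\T\to[-1,1]$ constant on each of $q$ given equal arcs, of
\begin{multline}\label{disc}
\Bigl|\frac1h\sum_{\text{blocks}}\bar F(\varphi;\cdot)-\|\varphi\|_{(r)}\Bigr|
+\Bigl|\frac1h\sum_{\text{chords}}|\varphi(a)-\varphi(b)|-\|\varphi\|_{(1)}\Bigr|\\
+\Bigl|\frac1{2h}\sum_{\text{ends}}\varphi(a)-\int\varphi\,\Bigr| .
\end{multline}
These functions have an $\eta$-net of size $(3/\eta)^q$. By Hoeffding's inequality, the expected discrepancy tends to $0$ if $r$ is fixed and $h/q\to\infty$.

\medskip
Let us relate $F$ to the knot. Write $S^3$ as a union of two solid tori with common boundary $T=\T\times\T$. The meridian discs, or {\it pages}, of the inner one are bounded by horizontal circles, and those of the outer one by vertical circles. Put $x_k=k(n+1)/N\in\T$, with indices taken modulo $N$. The knot meets $T$ in the $2N$ {\it marks\/} $(x_k,y_k)$ and $(x_k,y_{k+1})$. {\it Row\/} $k$ is the chord of an inner page from $(x_{k-1},y_k)$ to $(x_k,y_k)$. {\it Column\/} $k$ is the chord of an outer page from $(x_k,y_k)$ to $(x_k,y_{k+1})$. The ends of a row are antipodal up to $1/N$. Since $x_{k+2}=x_k+1/N$, any $d\le N/2$ consecutive columns are independent uniform chords.

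Let $X,U,V,\Sigma$ be the complements of the knot in $S^3$, in the inner solid torus, in the outer solid torus and in $T$. Join the marks in their order along the knot by horizontal and vertical segments inside the unit square, and translate the result slightly off the marks. This gives a loop $\lambda$ in $\Sigma$, homotopic in $X$ to a parallel copy of the knot.

A loop is {\it peripheral\/} if it is freely homotopic to a power, possibly zero, of a meridian. For a compact oriented surface $R$, let $\chi_-(R)$ be the sum of $\max(0,-\chi)$ over its components. For a finite family $c$ of oriented loops in a space $Y$, let $|c|_Y$ be the least $\chi_-(R)$ over all maps $R\to Y$ whose boundary consists of $c$ and of peripheral loops. Gluing shows that $|c-c''|_Y\le|c-c'|_Y+|c'-c''|_Y$. By a theorem of Gabai \cite[Corollary 6.18]{Ga}, a singular surface in a compact oriented 3-manifold has $\chi_-$ at least the Thurston norm of its relative homology class. Therefore
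\begin{equation}\label{gabai}
2G_N-1\le|\lambda|_X .
\end{equation}

Choose some pages of $V$ that miss the knot. We call them {\it walls}, and the parts of $V$ between them {\it slabs}. Let $R\to V$ be transverse to the walls. Compressing $R$ along closed curves in the preimage of the walls, and discarding closed components, does not increase $\chi_-$. The preimage then consists of arcs, which cut $R$ into {\it regions}. The components of $\partial R$ minus the ends of these arcs are {\it sides}. A region $Q$ bordered by $e(Q)$ arcs has {\it index\/} $\iota(Q)=e(Q)/2-\chi(Q)$, and
\begin{equation}\label{index}
\sum_Q\iota(Q)=-\chi(R),\qquad\sum_{Q:\,e(Q)>0}\iota(Q)\le\chi_-(R),
\end{equation}
because the regions with $e=0$ are whole components. A disc with $e=1$ is a {\it monogon}, and a disc with $e=2$ is a {\it bigon}. The index is negative only for discs with $e\le1$. It is zero only for bigons and for annuli with $e=0$. In all other cases $e\le6\iota$.

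Suppose now that $c\subset\Sigma$ consists of $s$ horizontal and vertical segments, whole horizontal circles being allowed, and is null-homologous on $T$. Its {\it potential\/} is its winding number function $f$ on $T$. Choose the walls so that each slab contains either no column, or one column and no vertical segment. If $R$ bounds $c$ and some peripheral loops, the arcs in a wall match the rightward crossings of $c$ with the leftward ones. In a slab with a column, the cycles of the two matchings are boundary circles of regions. This slab has fundamental group $\mathbb Z$, and such a circle is null-homotopic exactly when the cycle is balanced. A region bounded by cycles with $k_1,k_2,\dots$ rightward strands has index at least $\sum k_i$, unless it is a disc, whose index is $k_1-1$. In the other slabs there are at most $s$ monogons. So \eqref{index} yields
\begin{equation}\label{low}
|c|_V\ \ge\ \sum_{\mathbf c}F(f;\mathbf c)-s
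\end{equation}
for any disjoint blocks $\mathbf c$ of consecutive columns through which no vertical segment of $c$ passes. The same holds in $U$ with rows for columns, and also when some chords are filled in.

Conversely, choose any matching in each wall. Cap each resulting circle by a disc if it is null-homotopic in its slab, and otherwise by an annulus ending on a peripheral loop. The surface obtained has at most $s$ disc components, so
\begin{equation}\label{up}
|c|_V\ \le\ s+\sum_Q\iota(Q).
\end{equation}
A slab with a column contributes the corresponding term of \eqref{F}. Any other slab contributes at most the number of matched pairs, on its two walls, that do not pass through it unchanged.

For example, let $c$ be in general position, and in each wall match the two ends of every component of every superlevel set of $f$. A point of $\T$ lies in the closure of at most $1+\osc f$ such components, where $\osc f=\max f-\min f$. A column or a vertical segment affects only the components that meet its ends. Hence
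\begin{equation}\label{crude}
|c|_V\le C(N+s)(1+\osc f).
\end{equation}

\section{Asymptotics of $G_N$: the upper bound}

With a suitable orientation, the potential of $\lambda$ is
$$
w(x,y)=\sum_{k:\,x_k<x}\bigl(\mathbf 1_{\{y_k<y\}}-\mathbf 1_{\{y_{k+1}<y\}}\bigr)+O(1).
$$
For $0\le k<N$ put $\xi_k(y)=(-1)^k(\mathbf 1_{\{y_k<y\}}-y)$, and let
\begin{equation}\label{BN}
B_N(t,y)=N^{-1/2}\Bigl(\sum_{k<Nt}\xi_k(y)-\sum_{k\ge Nt}\xi_k(y)\Bigr).
\end{equation}
From left to right the columns have indices $0,2,\dots,N-1,1,3,\dots,N-2$. So with $u(y)=\lfloor w(1/2,y)/2\rfloor$ we have, for $0\le x\le1/2$,
\begin{equation}\label{odd}
\begin{aligned}
w(x,y)&=u(y)+\tfrac12\sqrt N\,B_N(2x,y)+O(1),\\
w(x+\tfrac12,y)&=u(y)-\tfrac12\sqrt N\,B_N(2x,y)+O(1).
\end{aligned}
\end{equation}
The sequential empirical process of independent uniform variables converges weakly, in the uniform norm, to the Kiefer process \cite[Theorem 2.12.1]{VW}. Applying this to the even and to the odd indices, we get $B_N\Rightarrow B$. By the inequalities of Doob and of Dvoretzky, Kiefer and Wolfowitz, each moment of $\max|B_N|$ is bounded in $N$. Together with \eqref{gabai} and \eqref{crude}, this gives
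\begin{equation}\label{mom}
\sup_N\ex\bigl[(G_N/N^{3/2})^k\bigr]<\infty,\qquad k\ge1.
\end{equation}

Add to $\lambda$ at most $N$ horizontal circles, so that the new family $\tilde\lambda$ has potential $w-u$. These circles bound discs in $U$, so $2G_N-1\le|\tilde\lambda|_V$. Fix $\eta>0$. There are $T_0$ and an even $q\ge4$ such that, with probability at least $1-\eta$ for large $N$, we have $|w-u|\le T_0\sqrt N$, and $w-u$ oscillates by at most $\eta\sqrt N$ on each cell of the $q\times q$ grid. Let $\varphi$ be an integer-valued function, constant on the cells, that takes a value of $w-u$ on each. Let $c$ consist of the level curves of $\varphi$, displaced slightly so that they are disjoint. It has $O(\sqrt N)$ segments, and \eqref{crude} gives $|\tilde\lambda-c|_V\le C\eta N^{3/2}$ for large $N$.

A wall meets $c$ in at most $CqT_0\sqrt N$ points. Group the columns of each vertical strip of the grid into blocks of $r$, and use in each block the matchings that attain \eqref{F}. Each passage between blocks or strips, and each leftover column, costs at most $CqT_0\sqrt N$. By \eqref{up},
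$$
|c|_V\le\sum_{\mathbf c}F(\varphi;\mathbf c)+CqT_0N^{3/2}/r+O(\sqrt N).
$$
Take $r>qT_0/\eta$. By \eqref{stab}, \eqref{nb}, \eqref{disc} and \eqref{odd}, the sum over the blocks is at most
$$
N^{3/2}\Bigl(\frac12\int_0^1\|B_N(t,\cdot)\|\,dt+C\eta+o_p(1)\Bigr).
$$
Since $\eta$ is arbitrary,
\begin{equation}\label{upper}
\frac{G_N}{N^{3/2}}\le\frac14\int_0^1\|B_N(t,\cdot)\|\,dt+o_p(1).
\end{equation}

\section{Cutting a minimal Seifert surface}

We will cut a minimal surface into an inner and an outer part, with few disc components and with a common boundary of controlled size. Set
$$
m=\lfloor N^{0.05}\rfloor,\qquad M=\lfloor N^{0.9}\rfloor,\qquad D=\lceil\ln N\rceil .
$$
The {\it length\/} of a chord is the distance in $\T$ between its ends. A column is {\it short\/} if its length is at most $4D/M$. It then {\it clasps\/} the rows whose heights lie strictly inside the short arc between its ends. An index $k$ is {\it plain\/} if columns $k-1,k,k+1$ all have length at least $0.4$. For a suitable constant $C_0$, the following hold whp.
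\begin{itemize}
\item[(a)] For any $d\le N/10$ consecutive columns and any arc $J$ of length $C_0(\ln N)/d$, one of the columns has a plain index $k$ with $y_k\in J$.
\item[(b)] At most $N^{0.2}$ columns have length at most $20D/M$. Any two of them have indices more than $3$ apart, and short arcs more than $20D/M$ apart. If $k$ is one of them, then $y_{k-1}$ and $y_{k+2}$ are more than $20D/M$ apart.
\item[(c)] If a short column $k$ clasps some row, then it clasps one whose ends are more than $6D/m$ away from both $x_k$ and $x_k+1/2$.
\end{itemize}
In (a), every second column is an independent trial with success probability $0.2^3|J|$, and polynomially many choices of the columns and of $J$ suffice for a union bound. In (b), the expected number of these columns is $O(ND/M)$, and that of the other violations is $O(N^2D^3/M^3+ND^2/M^2)=o(1)$. In (c), the unsuitable rows form a fraction $\theta=O(D/m)$ of all rows. For a given $k$, the probability that exactly $j\ge1$ rows lie between $y_k$ and $y_{k+1}$, all unsuitable, is $O((2\theta)^j/N)$. The sum over $j$ and $k$ is $O(\theta)$.

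If a short column $k$ clasps nothing, we retract it by an isotopy. Rows $k,k+1$ and columns $k-1,k$ disappear, row $k-1$ is extended to the abscissa $x_{k+1}$, and column $k+1$ now joins the heights $y_{k-1}$ and $y_{k+2}$. By (b) these retractions do not interfere, create no column of length at most $20D/M$, and change $w$ by $O(N^{0.2})$. They do not touch the row or column of a plain index. We keep the notation $U,V,\Sigma,\lambda,w$ for the new diagram.

For each remaining short column, the boundary of a thin neighborhood in $T$ of its short arc bounds a disc in $V$. Adding these 2-cells to $\Sigma$ and to $U$ gives spaces $\Sigma^+$ and $U^+$, with $\Sigma^+\subset U^+\cap V$. As walls of $V$ we take $m$ equally spaced pages that miss the knot and the cells. As walls of $U^+$ we take the pages at heights $i/M$ that miss the cells. A slab of $U^+$ has height at most $(4D+2)/M$. The walls of the two families divide $T$ into a grid, and they have two properties.

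\smallskip
{\bf (I)} {\it Let $Z$ be a slab of one family. Let $\Pi$ be the part of $Z\cap\Sigma^+$ lying over at most $4D$ consecutive slabs of the other family. Then $\pi_1\Pi\to\pi_1Z$ is injective.}

If $Z\subset V$, then $\pi_1Z$ is free on the meridians of its columns. By (b), a column with both ends in $\Pi$ is short, and then its cell lies in $\Pi$. Slicing between the columns shows that $\pi_1\Pi$ is a free factor.

Let $Z\subset U^+$. Use an edge of $\Pi$ that crosses $Z$ as a base line. Before a cell is attached, $\pi_1Z$ is free on the meridians $g_i$ of its rows. Each row has at most one end in $\Pi$, so the loops around the marks of $\Pi$ form part of this basis. By (b), $Z$ has at most one cell, say that of column $k$. Its relator is $g_k^{\pm1}v\,g_{k+1}^{\pm1}v^{-1}$, where $v$ is a product of the meridians of those clasped rows that separate $x_k$ from the base line. If $\Pi$ contains the cell, $\pi_1\Pi$ is again a free factor. Otherwise the relator involves a generator whose row has no end in $\Pi$. This is $g_k$ if $\Pi$ misses row $k$; if $\Pi$ meets row $k$, it is the meridian of the row given by (c). Now apply Magnus's Freiheitssatz \cite{LS}: generators that omit a letter of a cyclically reduced relator generate a free subgroup freely. This proves (I).

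\smallskip
The {\it range\/} of a path in $Z\cap\Sigma$ is its projection to the circle that bounds the pages of $Z$. The path is {\it narrow\/} if its range meets fewer than $D$ walls of the other family, and {\it wide\/} otherwise. Two ranges are {\it close\/} if they meet, or if a gap between them contains at most one such wall.

\smallskip
{\bf (II)} {\it If both sides of a bigon are narrow paths in $\Sigma$ that cross $Z$ from wall to wall, their ranges are close.}

Otherwise the shorter gap contains a whole slab of the other family within $o(1)$ of its midpoint. By (a), the intersection of this slab with $Z$ contains a mark $(x_k,y_k)$ with $k$ plain. The chord of $Z$ from this mark has length at least $0.4$, so it separates the two ranges. The boundary of the bigon then has intersection number $\pm1$ with a half-page cut off by that chord, whereas the boundary of each added cell has intersection number $0$. This is a contradiction.

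\medskip
Let $S$ be a Seifert surface of genus $G_N$. By the loop theorem it is $\pi_1$-injective. Its boundary is homotopic to a loop $\lambda'$, obtained from $\lambda$ by inserting a small spiral around one mark. A {\it splitting\/} is a $\pi_1$-injective map $S\to X$ with boundary $\lambda'$, together with a decomposition $S=S_U\cup S_V$ along disjoint interior circles $\gamma$. We require that $\partial S\subset S_V$, that $S_U$ maps to $U^+$ and $S_V$ to $V$, and that $\gamma$ maps to $\Sigma$, in general position with respect to the walls. Splittings exist by transversality. Redefining the map on a disc does not affect $\pi_1$-injectivity.

A {\it traversal\/} is a subarc of $\gamma$ that crosses a slab, of either family, from one wall to the other. Let $\ell$ be the number of traversals. Choose a splitting that minimizes, in this order, $\ell$, the number of points of $\gamma$ on walls, and the number of components of $\gamma$.

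Make $S_U$ and $S_V$ transverse to their walls. A closed curve in the preimage of a wall bounds a disc in $S$, and we may map this disc into the wall. By minimality the disc contains no component of $\gamma$, so the closed curve can be removed. Hence the indices of the regions of $S_U$ and $S_V$ add up to $-\chi(S)$.

No narrow side on $\gamma$ is homotopic in $\Sigma^+$, relative to its ends, to a short segment of a wall. Otherwise we replace it by that segment, pushed across the wall. Each sequence of walls visited by $\gamma$ is replaced by a subsequence, so $\ell$ does not increase, while the number of points on walls decreases. By (I), no monogon has a narrow side on $\gamma$. Nor has a disc region with $e=0$ a narrow boundary: by (I) we could map it into $\Sigma^+$ and give it to the other part of $S$.

Call a side {\it exceptional\/} if it is wide or lies on $\partial S$, and let $W$ be the number of exceptional sides. A wide side contains at least $D-1$ traversals of the other family, and $\lambda'$ meets the walls of $V$ at most $Nm$ times. So
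\begin{equation}\label{W}
W\le\ell/(D-1)+Nm .
\end{equation}
Every region of negative index has an exceptional side.

A bigon is {\it tame\/} if it has no exceptional side. A {\it corridor\/} is a maximal chain of tame bigons joined along arcs; it is a band or an annulus. The two sides of a tame bigon are either both traversals, or both return to the wall from which they start.

Suppose that a corridor contains a traversal. We claim that in each of its bigons the two ranges are close. For traversing bigons this is (II). Consider a returning bigon adjacent to one with close ranges. Its sides lie in a rectangle $\Pi$ as in (I), so they represent the same element of $\pi_1\Pi$, based at the edge on their wall. This element is nontrivial by the minimality just proved. If a wall of the other family separated the two ranges, the sides would lie in complementary free factors of $\pi_1\Pi$, which is impossible. The claim follows by induction along the corridor.

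We may therefore map each arc of this corridor to the short segment between its ends, and then, by (I), map each bigon into $\Sigma^+$. So any portion of the corridor can be given to the other part of $S$. If the corridor is an annulus, giving it all away decreases $\ell$. If it has at least seven traversing bigons, give away a band that contains exactly seven and begins and ends with one of them. The two long sides of the band leave $\gamma$, and its two end segments, pushed slightly off the walls, join $\gamma$. By closeness, an end segment has at most two more traversals of the other family than the two sides of the adjacent bigon together. Each of the four junctions adds at most one traversal of each family. Thus $\ell$ changes by at most $-14+4+8<0$. By minimality, annular corridors contain no traversal, and other corridors contain at most $12$.

Let $E$ be the sum of $e(Q)$ over the regions other than tame bigons. These regions contain at most $E$ traversals, and at most $E/2$ corridors are bands. So $\ell\le7E$. The positive indices add up to at most $2G_N+W$, whence $E\le6(2G_N+W)+2W$. Therefore $\ell\le84G_N+56W$. Finally, each disc component of $S_U$ or $S_V$ contains a region of negative index, so there are at most $W$ of them. In view of \eqref{W}, we have proved the following.

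\begin{Lemma}\label{cut}
Whp there is a splitting such that
$$
\ell\le C(G_N+Nm),\qquad
\chi_-(S_U)+\chi_-(S_V)\le2G_N+C\bigl(G_N/D+Nm\bigr).
$$
\end{Lemma}

\section{Asymptotics of $G_N$: the lower bound}

The curve $\gamma$ may still be very complicated inside the cells of the grid. We will replace it by a lattice curve, to which \eqref{low} applies, at a negligible cost. Put
$$
H=G_N+N^{1.25},\qquad\tau=10D/M,\qquad\delta=(\ln N)^{-1/20}.
$$
Fill in all columns of length at most $N^{-0.05}$, together with their marks, and call the resulting spaces $V_1$ and $\Sigma_1$. As in (I), a rectangle of $\Sigma_1$ of height less than $N^{-0.05}$ is $\pi_1$-injective in $V_1$.

Break $\partial S_V=\lambda'+\gamma$ at the corners of $\lambda'$ and at the ends of the traversals of the slabs of $U^+$. There are $O(H)$ {\it break points}. Apart from the vertical segments of $\lambda'$, each resulting piece, or unbroken loop, is {\it thin\/}: it lies in a horizontal band of height $\tau$.

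Now use new walls in $V_1$, one between every two consecutive abscissae $j/N$. Homotope each thin piece within its band so that it meets these walls as few times as possible. Let $R\to V_1$ be $S_V$ after the compressions of Section 2. By injectivity, every monogon of $R$ contains a break point. Call a maximal chain of bigons without break points a {\it ribbon}, and call all other regions {\it special}. By \eqref{index} and Lemma \ref{cut}, the sum of $e(Q)$ over the special regions is $O(H)$. In particular, $O(H)$ ribbons are bands, and the others are annuli.

The {\it width\/} $d$ of a ribbon is the number of distinct walls that it meets. Suppose that $d\ge N^{0.1}$. The two sides of the ribbon are thin, and they cross $d-1$ consecutive slabs together. No column in these slabs separates their bands. Using (a) as in the proof of (II), we see that both sides lie in one band of height
\begin{equation}\label{height}
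C\,\frac{\ln N}{\min(d,N^{0.3})}<N^{-0.05}.
\end{equation}
By injectivity we may assume that such a ribbon maps into $\Sigma_1$, with its arcs mapped to vertical segments in this band.

\medskip
A {\it level\/} is a power of two $L\in[N^{0.1},N^{0.2}]$. At level $L$ we measure distances on $T$ by
$$
\frac NL\,|x-x'|+L\,|y-y'|,
$$
and we call a ribbon {\it long\/} if $d\ge L\sqrt{\ln N}$. Let $R'\subset R$ be the union of the long ribbons and a collar of $\partial R$. It maps into $\Sigma_1$. Let $R_L$ be the closure of its complement, and let $\gamma_L=\partial R_L$.

Some loops of $\gamma_L$ contain no break point and no end of an arc of a special region. We call them {\it minor}. They are thin, and they bound annular ribbons that are not long, or lie within one slab. The other loops consist of the following pieces:
\begin{itemize}
\item the vertical segments of $\lambda'$, of total length at most $NL$;
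\item $O(H)$ thin parts of sides of special regions, each of diameter at most $1/L+L\tau$;
\item the sides of the band ribbons that are not long, each of diameter at most $(d+1)/L+L\tau$;
\item the ends of the long band ribbons, each of length at most $L$ times the left side of \eqref{height}.
\end{itemize}
Let $\Lambda_L$ be the sum of the diameters of these pieces. Summing two geometric series, we find that a fixed ribbon contributes $O(\sqrt{\ln N})$ to $\sum_L\Lambda_L$. The number of levels is of order $\ln N$. Hence at least three quarters of the levels satisfy
\begin{equation}\label{Lam}
\Lambda_L\le CH/\sqrt{\ln N}.
\end{equation}

Fix such a level. If a disc component of $R_L$ has a boundary of diameter at most $\delta$, then by injectivity we may map it into $\Sigma_1$. We move all these discs to $R'$, and delete their boundaries from $\gamma_L$. At most $\Lambda_L/\delta$ disc components of $R_L$ remain. A disc component of $R'$ is a whole component of $R$. Therefore
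\begin{equation}\label{add}
\chi_-(R')+\chi_-(R_L)\le\chi_-(S_V)+\Lambda_L/\delta .
\end{equation}

Declare a mark {\it dead\/} in each of the following cases:
\begin{itemize}
\item it belongs to a column of length at most $N^{-0.05}$, or to a chord affected by a retraction;
\item another mark lies within distance $\delta$ of it, at level $L$;
\item another mark lies within $N^{0.25}$ columns and within height $\tau$ of it.
\end{itemize}
This definition does not involve the surface. The expected fraction of dead marks is $O(\delta^2)$, uniformly in $L$. Fill in the dead marks, and all chords that have a dead mark. Call the resulting spaces $\bar\Sigma,\bar U,\bar V$, and call the surviving marks and chords {\it live}. The boundaries of the added 2-cells are trivial in $\bar\Sigma$. So $S_U$ and $R'$ map to $\bar U$, and $R_L$ maps to $\bar V$. By \eqref{add},
\begin{equation}\label{two}
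|\lambda'-\gamma_L|_{\bar U}+|\gamma_L|_{\bar V}\le\chi_-(S_U)+\chi_-(S_V)+\Lambda_L/\delta .
\end{equation}

Take a lattice on $T$ that misses the marks and has $p\times q$ equal cells, with $p$ even, $p\sim\delta N/L$ and $q\sim\delta L$. At level $L$ the cells have sides asymptotic to $1/\delta$, so each contains $O(\delta^{-4})$ live marks.

The bounding box of a minor loop, or of a thin piece of $\gamma_L$, contains at most one live mark. Hence the minor loops are peripheral in $\bar\Sigma$. Also, each thin piece is homotopic in $\bar\Sigma$, relative to its ends, to a path whose length is at most a constant times its diameter: go straight to that mark, spiral tightly around it, and go straight to the other end. So we may assume that the other loops have total length $O(\Lambda_L)$. Those shorter than $\delta/2$ are peripheral too.

Divide the remaining loops into $O(\Lambda_L/\delta)$ steps of length at most $\delta/2$. Join each division point to a corner of its cell by a segment, and replace each step by a lattice path of at most two edges between these corners. A step differs from a straight segment by a conjugate of a power of one meridian. A polygon with boundedly many sides, lying in boundedly many cells, is a product of $O(\delta^{-4})$ conjugates of meridians. So, after removing backtracks, we obtain a family $\gamma'$ of lattice loops with $O(\Lambda_L/\delta)$ edges, such that
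\begin{equation}\label{smooth}
|\gamma_L-\gamma'|_{\bar\Sigma}\le C\delta^{-5}\Lambda_L\le CH(\ln N)^{-1/4}.
\end{equation}

The family $\gamma'$ is null-homologous in the outer solid torus, and $\lambda-\gamma'$ is null-homologous in the inner one. Since $\lambda$ is null-homologous on $T$, so is $\gamma'$. Let $\psi$ be its potential, which is constant on the cells.

Fix $r$, and group the columns of each vertical strip of the lattice into blocks of $r$. A block is live if all its columns are. Apply \eqref{low} to $\gamma'$ in $\bar V$ with the live blocks, and to $\lambda-\gamma'$ in $\bar U$ with single rows as blocks. We have $|\lambda-\lambda'|_{\bar\Sigma}\le1$, and $H=O_p(N^{3/2})$ by \eqref{mom}. So Lemma \ref{cut}, \eqref{two} and \eqref{smooth} give
\begin{equation}\label{key}
2G_N\ge\sum_{\text{live rows }\{a,b\}}\bigl|(w-\psi)(a)-(w-\psi)(b)\bigr|+\sum_{\text{live blocks}}\bar F(\psi;\cdot)-o_p(N^{3/2}).
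\end{equation}

\medskip
It remains to bound the right side of \eqref{key} from below, uniformly in $\psi$. Consider two antipodal strips. Each has $h\sim L/\delta$ columns, and $h/q\to\infty$. Let $\Delta$ be the sum of their discrepancies \eqref{disc}, computed before the retractions, plus $1/h$ times the number of their marks that fail to lie both in a live block and on a live row joining the two strips. The average of $\Delta$ over all pairs of strips has expectation $o(1)$, uniformly in $L$. By Markov's inequality, whp this average is $o(1)$ for more than half of the levels. We choose $L$ among these so that \eqref{Lam} holds as well.

Let $f$ and $f'$ be the restrictions of $\psi/\sqrt N$ to the left and to the right strip, viewed as functions of $y$. Let $\beta$ be a function, constant on the $q$ arcs, that takes a value of $B_N(2x,y)$ on each cell of the left strip. As $B_N\Rightarrow B$, it approximates $B_N$ there within $o_p(1)$, uniformly over the strips and the levels. By \eqref{odd}, the two strips contribute at least $h\sqrt N\,(\mathcal C-o_p(1))$ to \eqref{key}, where
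$$
\mathcal C=\mathcal C(f,f')=\frac1h\Bigl(\sum_{\text{rows}}|\beta-f+f'|+\sum_{\text{left blocks}}\bar F(f;\cdot)+\sum_{\text{right blocks}}\bar F(f';\cdot)\Bigr).
$$
The sums run over the live blocks, and over the live rows that join the strips. Suppose that $\max|B_N|\le T_0$, and fix an integer $k$. We claim that
\begin{equation}\label{claim}
\mathcal C\ge\|\beta\|_{(r)}-12(4r+2)T_0/k-O(\Delta),
\end{equation}
where from now on the implied constants depend only on $r$, $k$ and $T_0$.

By \eqref{nb} we may assume that $\mathcal C\le2T_0$. Subtract one constant from both $f$ and $f'$ so that $0$ is a median of $f$. Write $f_A$ for the truncation of $f$ to $[-A,A]$, and put $T_1=2^kT_0$. Truncation does not increase differences. So \eqref{Fb} and the left blocks give
$$
\int|f_{T_1}|\le\|f_{T_1}\|_{(1)}\le2T_0+O(\Delta).
$$
Since $|f_{T_1}-f'_{T_1}|\le|\beta-f+f'|+T_0$, the rows give $\int|f_{T_1}-f'_{T_1}|\le2T_0+O(\Delta)$. Let $\omega(A)$ be the measure of $\{|f|>A\}$ plus that of $\{|f'|>A\}$. Then
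$$
\sum_{i=1}^k2^{i-1}T_0\,\omega(2^iT_0)\le\int|f_{T_1}|+\int|f'_{T_1}|\le6T_0+O(\Delta).
$$
Hence some $A\in[T_0,T_1]$ satisfies $A\,\omega(A)\le12T_0/k+O(\Delta)$.

Truncating $f$ and $f'$ at $A$ changes at most $2h(\omega(A)+O(\Delta))$ block terms, and at most as many row terms. By \eqref{Fb}, a block term increases by at most $2rA$. A row term increases by at most $T_0\le A$, because $f_A-f'_A$ lies between $0$ and $f-f'$. So
$$
\mathcal C(f_A,f'_A)\le\mathcal C+(4r+2)A\,\omega(A)+O(\Delta).
$$
The truncated functions are bounded, so \eqref{disc} applies to them. With \eqref{nb} and the triangle inequality it gives
\begin{align*}
\mathcal C(f_A,f'_A)&\ge2\int|\beta-f_A+f'_A|+\|f_A\|_{(r)}+\|f'_A\|_{(r)}-O(\Delta)\\
&\ge\|\beta\|_{(r)}-O(\Delta).
\end{align*}
This proves \eqref{claim}.

Sum \eqref{claim} over the $p/2$ pairs of strips, noting that $hp/2\sim N/2$. Let $N\to\infty$, then $k\to\infty$, and then $T_0\to\infty$. We obtain, for every fixed $r$,
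\begin{equation}\label{lower}
\frac{G_N}{N^{3/2}}\ge\frac14\int_0^1\|B_N(t,\cdot)\|_{(r)}\,dt-o_p(1).
\end{equation}
By \eqref{nb}, our seminorms are continuous in the uniform norm. So the difference between the integrals in \eqref{upper} and \eqref{lower} converges in distribution to the same functional of $B$. By \eqref{norm} and dominated convergence, that functional tends to $0$ as $r\to\infty$. Thus the two bounds match, and \eqref{mom} gives convergence of all moments.

Finally, the increment of a Brownian bridge over an arc of length $s$ has variance $s(1-s)$, and the bridge minus its mean has variance $1/12$ at every point. So \eqref{nb} yields
$$
\frac{\sqrt{2\pi}}8=\sqrt{\frac2\pi}\int_0^1\sqrt{s(1-s)}\,ds\le\ex\|B(t,\cdot)\|\le\frac2{\sqrt{6\pi}} .
$$
The left side of \eqref{nb} also shows that
$$
4\Gamma\ge\Bigl|\int_0^1\Bigl(\int_0^{1/2}B(t,y)\,dy-\int_{1/2}^1B(t,y)\,dy\Bigr)dt\Bigr| .
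$$
By \eqref{cov}, the right side is the absolute value of a nondegenerate Gaussian variable. Hence $\Gamma$ is almost surely positive, and it is unbounded. We have proved the following limit theorem.

\begin{Theorem}\label{main}
Let $G_N$ be the genus of the random knot with $N$ petals. Let $B_N$ and $\|\cdot\|$ be given by \eqref{BN} and \eqref{norm}. As $N\to\infty$ through the odd integers,
$$
\frac{G_N}{N^{3/2}}-\frac14\int_0^1\|B_N(t,\cdot)\|\,dt\longrightarrow0\quad\text{in probability.}
$$
Consequently $G_N/N^{3/2}$ converges in distribution, and with all moments, to
$$
\Gamma=\frac14\int_0^1\|B(t,\cdot)\|\,dt ,
$$
where $B$ is the Gaussian field with covariance \eqref{cov}. The variable $\Gamma$ is positive and nonconstant, so $G_N$ is not asymptotically normal. In particular, $\ex[G_N]\sim\kappa N^{3/2}$ and $\operatorname{Var}[G_N]\sim\sigma^2N^3$, where $\sigma^2=\operatorname{Var}[\Gamma]>0$ and
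$$
\frac{\sqrt{2\pi}}{32}\le\kappa=\ex[\Gamma]\le\frac1{\sqrt{24\pi}} .
$$
\end{Theorem}

\begin{thebibliography}{99}\small
\bibitem{A} C. Adams, T. Crawford, B. DeMeo, M. Landry, A. T. Lin, M. Montee, S. Park, S. Venkatesh and F. Yhee, Knot projections with a single multi-crossing, {\it J. Knot Theory Ramifications\/} 24 (2015), 1550011.
\bibitem{BM} J. Birman and W. Menasco, Special positions for essential tori in link complements, {\it Topology\/} 33 (1994), 525--556.
\bibitem{Ca} D. Calegari, {\it scl}, MSJ Memoirs 20, Mathematical Society of Japan, 2009.
\bibitem{CP} S. Chmutov and B. Pittel, The genus of a random chord diagram is asymptotically normal, {\it J. Combin. Theory Ser. A\/} 120 (2013), 102--110.
\bibitem{CD} M. Cohen, A. DiNardo, A. Lowrance, S. Raanes, I. Rivera, A. Steindl and E. Wanebo, The distribution of genera of 2-bridge knots, {\it Fund. Math.}
\bibitem{Cr} P. Cromwell, Embedding knots and links in an open book I: Basic properties, {\it Topology Appl.} 64 (1995), 37--58.
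\bibitem{Dy} I. Dynnikov, Arc-presentations of links: monotonic simplification, {\it Fund. Math.} 190 (2006), 29--76.
\bibitem{EZ} C. Even-Zohar, Models of random knots, {\it J. Appl. Comput. Topol.} 1 (2017), 263--296.
\bibitem{EHLN1} C. Even-Zohar, J. Hass, N. Linial and T. Nowik, Invariants of random knots and links, {\it Discrete Comput. Geom.} 56 (2016), 274--314.
\bibitem{EHLN2} C. Even-Zohar, J. Hass, N. Linial and T. Nowik, The distribution of knots in the Petaluma model, {\it Algebr. Geom. Topol.} 18 (2018), 3647--3667.
\bibitem{Ga} D. Gabai, Foliations and the topology of 3-manifolds, {\it J. Differential Geom.} 18 (1983), 445--503.
\bibitem{Gu} F. Gu\'eritaud, Veering triangulations and Cannon--Thurston maps, {\it J. Topol.} 9 (2016), 957--983.
\bibitem{HZ} J. Harer and D. Zagier, The Euler characteristic of the moduli space of curves, {\it Invent. Math.} 85 (1986), 457--485.
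\bibitem{LN} N. Linial and T. Nowik, The expected genus of a random chord diagram, {\it Discrete Comput. Geom.} 45 (2011), 161--180.
\bibitem{LS} R. Lyndon and P. Schupp, {\it Combinatorial Group Theory}, Springer, 1977.
\bibitem{VW} A. van der Vaart and J. Wellner, {\it Weak Convergence and Empirical Processes}, Springer, 1996.
\end{thebibliography}

\end{document}
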